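\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\mm}{\operatorname{mm}}

\begin{document}

\title{Sparse Skeletons: A First-Order Grid Theorem for Ordered Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shrub-depth describes the bottom of the transduction hierarchy of graphs, and its first-order obstructions are the paths. For the two higher steps, linear clique-width and clique-width, Gajarsk\'y, Pilipczuk and Toru\'nczyk conjectured that the first-order obstructions are subdivided binary trees and subdivided walls. We prove both statements for linearly ordered graphs and, more generally, for linearly ordered relational structures of any arity. In particular, every graph class of unbounded clique-width first-order transduces subdivided walls once its members are given arbitrary linear orders. The main tool is a sparsification theorem: in a monadically dependent class of ordered structures, one first-order formula defines a sparse graph whose matchings measure the complexity of every cut. As a consequence, the MSO transduction hierarchy of ordered structures consists of paths, trees and grids.
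\end{abstract}

\section{Introduction}

This paper concerns obstructions to tree-like decompositions of dense structures. For sparse graphs the answers are classical. Large tree-depth forces a long path, large path-width a subdivision of a large binary tree, and large tree-width a subdivision of a large wall. The dense counterparts of these parameters are shrub-depth, linear clique-width and clique-width. As subgraphs and minors say little about dense graphs, one asks instead whether the same obstructions can be \emph{defined} in them, by a transduction of as weak a logic as possible.

For monadic second-order (MSO) logic, this question goes back to Seese~\cite{See91} and to Blumensath and Courcelle~\cite{BC10}, who posed it for arbitrary relational structures. Ganian, Hlin\v{e}n\'y, Ne\v{s}et\v{r}il, Obdr\v{z}\'alek and Ossona de Mendez~\cite{GHNOO19} determined the lowest $\omega$ levels of the hierarchy for graphs by means of shrub-depth, and left higher arities open. Kwon, McCarty, Oum and Wollan~\cite{KMOW21} obtained paths as vertex-minors from unbounded shrub-depth. Boja\'nczyk and Ohlmann~\cite{BO25} obtained trees from bounded clique-width and unbounded linear clique-width. Courcelle and Oum~\cite{CO07} obtained grids from unbounded clique-width, using MSO logic with a parity predicate.

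First-order (FO) logic gives much finer information. An edge of an FO transduction cannot hide a long path or a computation over a set, so FO obstructions are far closer to combinatorial ones. At the lowest step, FO logic suffices: Ossona de Mendez, Pilipczuk and Siebertz~\cite{OPS} proved that unbounded shrub-depth FO-transduces all paths (see also M\"ahlmann~\cite{Mah25}). Gajarsk\'y, Pilipczuk and Toru\'nczyk~\cite{GPT22} conjectured the two remaining statements:
\begin{itemize}
\item a graph class of unbounded clique-width FO-transduces a class containing a subdivision of every wall;
\item a graph class of unbounded linear clique-width FO-transduces a class containing a subdivision of every binary tree.
\end{itemize}
They hold for weakly sparse classes~\cite{BNOS}, and the second holds for classes of bounded clique-width~\cite{BO25}. The closest work on the first is that of Buffi\`ere, Lin, Ne\v{s}et\v{r}il, Ossona de Mendez and Siebertz~\cite{BLNOS}. They relate clique-width to the tree-width of a sparse transduction, for weakly sparse structures equipped with a tree-order.

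\smallskip
We prove both statements for structures with a linear order. The other relations may be dense and may have any arity.

\begin{thm}\label{thm:main}
Let $\cC$ be a class of finite ordered structures over a finite relational signature.
\begin{enumerate}
\item[a)] Either $\cC$ is an FO transduction of the class of tree-orders, or $\cC$ FO-transduces subdivided walls, but not both.
\item[b)] Either $\cC$ is an FO transduction of the class of linear orders, or $\cC$ FO-transduces subdivided binary trees, but not both.
\end{enumerate}
\end{thm}

For ordered graphs, the first alternatives mean bounded clique-width and bounded linear clique-width. No compatibility between the order and the edges is assumed. Thus both conjectures hold for \emph{all} graph classes if the transduction may consult an arbitrary linear order. This also characterizes clique-width of unordered graphs (Corollary~\ref{cor:unordered}): it is bounded exactly when the graphs can be ordered so that subdivided walls are not FO-transducible. The characterization parallels that of Bonnet, Giocanti, Ossona de Mendez, Simon, Thomass\'e and Toru\'nczyk~\cite{tww4} for twin-width, in which the excluded class is that of all graphs.

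For ordered graphs, the MSO version of Theorem~\ref{thm:main} follows from~\cite{CO07,BO25}, since parity is MSO-definable from an order. The proof of~\cite{CO07} goes through vertex-minors and binary matroids, and so it is tied to set quantifiers and to binary relations. We use neither tool. Instead, we find a sparse graph inside the structure, its \emph{skeleton}, whose cuts behave like those of the structure (Theorem~\ref{thm:skeleton}). The classical sparse theorems then apply to the skeleton.

We stress the limit of the result. The order is used in an essential way, and we settle neither the conjectures of~\cite{GPT22} nor Seese's conjecture in their order-free form.

\paragraph{Paper organization.}
Section~\ref{sec:def} fixes the terminology and states the known results that we use. The skeleton is constructed in Section~\ref{sec:skeleton}. Section~\ref{sec:hier} derives Theorem~\ref{thm:main} and its consequences for the transduction hierarchy. Section~\ref{sec:concl} lists some remarks and questions.

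\section{Common Definitions}\label{sec:def}

All structures are finite, and all signatures are finite and relational. We use the same letter for a structure and its domain. A structure is \emph{ordered} if its signature contains a symbol $<$ interpreted as a linear order. Intervals are nonempty and refer to this order. An \emph{ordered expansion} of a class is obtained by equipping each of its members with at least one linear order. A \emph{tree-order} is the ancestor relation of a rooted tree. A graph class is \emph{weakly sparse} if some $K_{t,t}$ is a subgraph of none of its members.

\subsection{Width measures}

Let $A$ be a structure and $U\subseteq A$. Take an atomic formula $\alpha(\bar x,\bar y)$ whose variables are split into two groups. Its truth values form a matrix, with rows indexed by the tuples $\bar x$ from $U$ and columns indexed by the tuples $\bar y$ from $A\setminus U$. We write $\rho_A(U)$ for the largest number of distinct rows or distinct columns in any such matrix.

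\begin{defi}[Width]
A \emph{decomposition} of $A$ is a rooted binary tree whose leaves are the elements of $A$. Its \emph{cuts} are the sets of leaves below its nodes. It is \emph{linear} if every inner node has a leaf among its children. The \emph{width} of $A$ is the least $k$ such that some decomposition has $\rho_A(U)\le k$ for all its cuts $U$. The \emph{linear width} is defined likewise from linear decompositions.
\end{defi}

A graph class has bounded width, or bounded linear width, exactly when it has bounded clique-width, or bounded linear clique-width. For general structures, bounded width is equivalent to bounded partition width in the sense of Blumensath~\cite{Blu06}.

For a graph $H$ and $U\subseteq V(H)$, let $\mm_H(U)$ be the largest size of a matching between $U$ and $V(H)\setminus U$. The following is standard.

\begin{prop}\label{prop:mm}
If $H$ has tree-width at most $k$, then $V(H)$ has a decomposition with $\mm_H(U)\le k+1$ for all its cuts $U$. If $H$ has path-width at most $k$, then this decomposition can be taken linear.
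\end{prop}

\begin{proof}
Choose a tree-decomposition over a binary tree in which every vertex is assigned its own leaf, whose bag contains that vertex. For each subtree, the bag at its root covers all the edges leaving the set of vertices assigned to the subtree. For a path-decomposition, list the vertices by their first bag. The edges leaving an initial segment are then covered by one bag.
\end{proof}

\subsection{Transductions}

An \emph{FO transduction} $\tau$ takes a fixed number of copies of the input, colours the elements arbitrarily by a fixed set of unary predicates, and defines the domain and relations of the output by fixed FO formulas. MSO transductions are defined in the same way. Both kinds are closed under composition~\cite{CE12}. We say that $\cC$ \emph{transduces} $\cD$, and that $\cD$ is a \emph{transduction of} $\cC$, if $\cD\subseteq\tau(\cC)$ for some $\tau$. We say that $\cC$ \emph{transduces subdivided walls} if it transduces a class containing some subdivision of every wall, and likewise for binary trees.

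A class is \emph{monadically dependent} if it does not FO-transduce all graphs or, equivalently, all bipartite graphs. We need three known facts.

\begin{prop}[\cite{Blu06,Col07,CE12}]\label{prop:known}
For a class $\cC$ of structures, the following are equivalent: $\cC$ has bounded width; $\cC$ is an MSO transduction of trees; $\cC$ is an FO transduction of tree-orders. The same holds with linear width, paths and linear orders.
\end{prop}

We recall the argument, which covers both versions. Call two tuples from $U$, of length at most the maximum arity, equivalent if they satisfy the same atomic formulas with parameters outside $U$. The number of classes is bounded in terms of $\rho_A(U)$. At an inner node of a decomposition, the class of a tuple is determined by the classes of its subtuples in the two children. If each node is labelled by the resulting finite table, then a tree automaton evaluates every relation. Conversely, in an MSO transduction of a binary tree or a path, the elements produced in a subtree have boundedly many classes of tuples, by the composition method. Finally, Colcombet's theorem~\cite{Col07} replaces MSO formulas on a tree by FO formulas on a suitable colouring of its tree-order.

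\begin{thm}[Braunfeld, Ne\v{s}et\v{r}il, Ossona de Mendez and Siebertz \cite{BNOS}]\label{thm:sparse}
A weakly sparse class of unbounded tree-width FO-transduces subdivided walls. A weakly sparse class of unbounded path-width FO-transduces subdivided binary trees.
\end{thm}

\begin{prop}[see \cite{BC10,CE12}]\label{prop:strict}
A class containing a subdivision of every wall MSO-transduces all grids. A class containing a subdivision of every binary tree MSO-transduces all trees. The class of grids MSO-transduces every class of structures. Trees do not MSO-transduce all grids, and paths do not MSO-transduce all trees.
\end{prop}

\section{Capturing Cuts by a Sparse Graph}\label{sec:skeleton}

Throughout this section, $\cC$ is a monadically dependent class of ordered structures, and all formulas are first-order.

A formula $\phi(x,y;\bar z)$ is \emph{biclique-free} if there is $t$ with the following property. For no $A\in\cC$ and no values $\bar c$ of the parameters $\bar z$ are there $t$-element sets $X,Y\subseteq A$ such that $\phi(x,y;\bar c)$ holds on all of $X\times Y$. By the bipartite Ramsey theorem, a finite disjunction of biclique-free formulas is biclique-free.

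A \emph{sparse formula} is a biclique-free formula $\eta(x,y)$ without parameters that is symmetric and irreflexive. It defines a graph $\eta(A)$ on the domain of each $A\in\cC$, and these graphs form a weakly sparse class.

\begin{thm}[Skeleton theorem]\label{thm:skeleton}
There are a sparse formula $\eta$ and a non-decreasing function $F$ such that, for all $A\in\cC$ and $U\subseteq A$,
\[
\rho_A(U)\le F\big(\mm_{\eta(A)}(U)\big)
\qquad\text{and}\qquad
\mm_{\eta(A)}(U)\le F\big(\rho_A(U)\big).
\]
\end{thm}

We call $\eta(A)$ the \emph{skeleton} of $A$. The first inequality is the substantial one.

The idea is that a complicated cut is crossed by a large definable matching. The definition of this matching uses parameters that depend on the cut, whereas the skeleton has to serve all cuts at once. We cannot simply take the union over all parameter values: two parameters can name any single edge, and one parameter can name any spanning star. We therefore remove the parameters one at a time, and turn the relation back into a matching before each removal.

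\subsection{Removing one parameter}

The next lemma is the only place where monadic dependence is used. Its proof is the familiar argument that a definable pairing function encodes all graphs, which goes back to Baldwin and Shelah~\cite{BS85}.

\begin{lem}\label{lem:union}
Let $\phi(x,y;\bar z,w)$ be a formula. Suppose that, in every $A\in\cC$ and for all values of $\bar z$ and $w$, each $x$ is related to at most two elements $y$, and each $y$ to at most two elements $x$. Then $\exists w\,\phi(x,y;\bar z,w)$ is biclique-free.
\end{lem}

\begin{proof}
Suppose not. Fix $n$ and put $N=n^4+1$. There are $A\in\cC$, parameters $\bar c$, and disjoint $N$-element sets $X,Y\subseteq A$ such that every $(x,y)\in X\times Y$ has a witness $w$. Let $w(x,y)$ be the least witness. In the array $X\times Y$, each value of $w(\cdot,\cdot)$ occurs at most twice in each row and at most twice in each column.

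Choose distinct $x_1,\dots,x_n\in X$ and distinct $y_1,\dots,y_n\in Y$ uniformly at random. Consider two different cells $(i,j)$ and $(i',j')$, say with $j\ne j'$; the case $i\ne i'$ is symmetric. Given $x_i$, $x_{i'}$ and $y_j$, at most two of the $N-1$ choices of $y_{j'}$ give $w(x_{i'},y_{j'})=w(x_i,y_j)$. There are fewer than $n^4/2$ pairs of cells. Hence, for some choice, the $n^2$ elements $w(x_i,y_j)$ are distinct.

Mark the parameters $\bar c$ and the sets $\{x_i\}$ and $\{y_j\}$ by colours. Given any $R\subseteq\{1,\dots,n\}^2$, also mark $W=\{w(x_i,y_j):(i,j)\in R\}$. The fixed formula ``the least witness for $(x,y)$ lies in $W$'' then defines $R$. As $n$ is arbitrary, $\cC$ FO-transduces all bipartite graphs, a contradiction.
\end{proof}

The second lemma leads from a biclique-free relation back to functions. It matters that only one endpoint of one interval is needed as a parameter.

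\begin{lem}\label{lem:first}
Let $E$ be a binary relation on an ordered set, containing no product of two $t$-element sets. Let $I,J$ be disjoint intervals. For $1\le i\le t$, let $g_i(x)$ be the $i$-th smallest $y\ge\min J$ with $(x,y)\in E$, if it exists. If $|g_i(I)\cap J|\le n$ for all $i$, then every matching contained in $E\cap(I\times J)$ has size at most $tn+t(tn)^t$.
\end{lem}

\begin{proof}
Put $Y=\bigcup_i g_i(I)\cap J$, so that $|Y|\le tn$. Let $X$ consist of those $x\in I$ with at least $t$ neighbours in $J$. As $J$ is an interval, the neighbours of an element in $J$ are its first neighbours from $\min J$ on. Hence every $x\in I\setminus X$ has all its $J$-neighbours in $Y$, and every $x\in X$ has at least $t$ neighbours in $Y$.

A $t$-element subset of $Y$ has fewer than $t$ common neighbours, and so $|X|\le t(tn)^t$. The set $X\cup Y$ meets every pair of $E\cap(I\times J)$, which proves the bound.
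\end{proof}

\subsection{Definable functions}

A \emph{definable function} $f(x_1,\dots,x_p;\bar z)$ is a formula which, in every $A\in\cC$ and for all values of the parameters $\bar z$, defines a partial function from $A^p$ to $A$. The image of a set consists of the values taken where the function is defined.

\begin{defi}[Controlled function]
A definable function $f(x_1,\dots,x_p;\bar z)$ is \emph{controlled} if there are a sparse formula $\eta$ and a non-decreasing function $B$ such that
\[
\big|f(I_1\times\dots\times I_p;\bar c)\cap J\big|\;\le\;B\big(\mm_{\eta(A)}(U)\big)
\]
for all $A\in\cC$, all $U\subseteq A$, all intervals $I_1,\dots,I_p\subseteq U$ and $J\subseteq A\setminus U$, and all parameter values $\bar c$.
\end{defi}

Adding edges cannot decrease $\mm$. Therefore finitely many controlled functions have a common $\eta$ and a common $B$, and we use this without further comment. We show in three steps that every definable function is controlled.

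\begin{lem}\label{lem:one}
Every definable function $g(x;v)$ with one argument and one parameter is controlled.
\end{lem}

\begin{proof}
For fixed $v$, we replace each fibre of $g$ by a directed path. If $x_1<\dots<x_k$ are all the elements with value $y$, take the arcs
\[
x_1\to x_2\to\dots\to x_k\to y .
\]
These arcs are defined by a formula $\phi(x,x';v)$. Every element is the tail of at most one arc. It is the head of at most two, one from its own fibre and one from the fibre over it. By Lemma~\ref{lem:union}, the formula $\exists v\,\phi(x,x';v)$ is biclique-free. Let $\eta$ be its symmetric closure with the loops removed. This is a sparse formula.

Suppose that $g(\cdot\,;c)$ takes $n$ values in $J\subseteq A\setminus U$ on $I\subseteq U$. For each such value $y$, start at a preimage of $y$ in $I$ and follow the arcs to $y$. This walk begins in $U$ and ends outside $U$. So it uses an arc from $U$ to $A\setminus U$ whose tail is in the fibre over $y$.

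We obtain $n$ arcs from $U$ to $A\setminus U$ with distinct tails, and each head occurs at most twice. They contain a matching of size at least $n/2$, whence $n\le 2\mm_{\eta(A)}(U)$.
\end{proof}

\begin{lem}\label{lem:unary}
Every definable function with one argument is controlled.
\end{lem}

\begin{proof}
We prove the following claim by induction on $j\ge0$.
\begin{quote}
For every definable function $g(x;v,z_1,\dots,z_j)$ there are a sparse formula $\eta$ and a non-decreasing function $B$ such that
\[
|g(I;v,z_1,\dots,z_j)\cap J|\le B\big(\mm_{\eta(A)}(U)\big)
\]
whenever $A\in\cC$, $I\subseteq U$ and $J\subseteq A\setminus U$ are intervals, $v=\min J$ and, if $j\ge1$, $z_1=\min I$.
\end{quote}
The values of $z_2,\dots,z_j$ are arbitrary here. The claim implies the lemma, since any function can be given two dummy parameters $v$ and $z_1$. The case $j=0$ follows from Lemma~\ref{lem:one}.

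Let $j\ge1$ and write $\bar z=(z_1,\dots,z_j)$. Let $\tilde g(x;v,\bar z)$ be the restriction of $g$ to those $x\ge z_1$ for which no $x'$ with $z_1\le x'<x$ has the same value as $x$. This function is definable, and it is injective for \emph{all} values of its parameters. By Lemma~\ref{lem:union}, the formula
\[
E(x,y;v,z_1,\dots,z_{j-1})\;:=\;\exists z_j\;\big(\tilde g(x;v,\bar z)=y\big)
\]
is biclique-free, say with constant $t$.

For $1\le i\le t$, let $g_i(x;v,z_1,\dots,z_{j-1})$ be the $i$-th smallest $y\ge v$ satisfying $E$. These $t$ functions are definable and have one parameter fewer than $g$. Let $\eta$ and $B'$ be given for all of them by the induction hypothesis.

Now fix $A,U,I,J$ and parameter values with $v=\min J$ and $z_1=\min I$. Put $n=B'(\mm_{\eta(A)}(U))$. Each $g_i$ takes at most $n$ values in $J$ on $I$. By Lemma~\ref{lem:first}, every matching in $E\cap(I\times J)$ has size at most $tn+t(tn)^t$.

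Since $I$ is an interval beginning at $z_1$, the functions $g$ and $\tilde g$ have the same image on $I$. The part of the graph of $\tilde g$ inside $I\times J$ is therefore a matching in $E$ of size $|g(I;v,\bar z)\cap J|$. This proves the claim.
\end{proof}

\begin{lem}\label{lem:all}
Every definable function is controlled.
\end{lem}

\begin{proof}
We use induction on the number $p$ of arguments. The case $p=1$ is Lemma~\ref{lem:unary}. For $p\ge2$, write the function as $f(\bar x,x_p;\bar z)$, where $\bar x$ has length $p-1$. Consider the definable functions
\begin{align*}
f_1(x_p;\bar x,\bar z)&=f(\bar x,x_p;\bar z),\\
f_2(\bar x;\bar z,a,b,v)&=\min\big\{\,y\ge v:\ y=f(\bar x,x_p;\bar z)\text{ for some }x_p\in[a,b]\,\big\}.
\end{align*}
By induction both are controlled, with a common $\eta$ and $B$. Fix $A$, $U$, intervals $I_1,\dots,I_p\subseteq U$ and $J\subseteq A\setminus U$, and parameters $\bar c$. Put $n=B(\mm_{\eta(A)}(U))$ and $[a,b]=I_p$.

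For $\bar x\in I_1\times\dots\times I_{p-1}$, let $S(\bar x)=f(\{\bar x\}\times I_p;\bar c)\cap J$. The bound on $f_1$ gives $|S(\bar x)|\le n$. Let $Y_i$ be the set of all elements that are the $i$-th smallest element of some $S(\bar x)$.

The elements of $Y_1$ are values of $f_2$ with $v=\min J$, so $|Y_1|\le n$. If the $i$-th element of $S(\bar x)$ is $e$, then its $(i+1)$-st element is the value of $f_2$ at $\bar x$ with $v$ the successor of $e$. For each $e\in Y_i$ this leaves at most $n$ possibilities, so $|Y_{i+1}|\le n|Y_i|$. Altogether, $f$ takes at most $n+n^2+\dots+n^n$ values in $J$ on $I_1\times\dots\times I_p$.
\end{proof}

\subsection{The skeleton}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
Let $r$ be the maximum arity of the signature. Consider an atomic formula $\alpha(\bar x,\bar y)$, where $\bar x$ and $\bar y$ have lengths $p,q\ge1$ with $p+q\le r$. (If one group is empty, the matrix has at most two distinct rows and columns.)

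Given intervals $J_1,\dots,J_q$ and two $p$-tuples $\bar x,\bar x'$, take the lexicographically least $\bar y\in J_1\times\dots\times J_q$ on which $\alpha(\bar x,\bar y)$ and $\alpha(\bar x',\bar y)$ differ, if there is one. Its coordinates are definable functions
\[
w_1^\alpha(\bar x,\bar x'),\ \dots,\ w_q^\alpha(\bar x,\bar x'),
\]
whose parameters are the $2q$ endpoints of the intervals. Over all $\alpha$, this is a finite list of functions, depending only on the signature. By Lemma~\ref{lem:all}, they are controlled by a common $\eta_0$ and $B\ge1$. Define the sparse formula
\[
\eta(x,y)\;:=\;\eta_0(x,y)\ \vee\ \text{``$x$ and $y$ are consecutive in $<$''.}
\]

Let $A\in\cC$, $U\subseteq A$ and $k=\mm_{\eta(A)}(U)$. The pairs of consecutive elements form the union of two matchings, so at most $2k$ of them cross the cut. Hence $A$ is partitioned into at most $2k+1$ intervals, each inside or outside $U$. The matrix of $\alpha$ accordingly splits into at most $(2k+1)^r$ blocks
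\[
(I_1\times\dots\times I_p)\times(J_1\times\dots\times J_q),
\qquad I_i\subseteq U,\quad J_j\subseteq A\setminus U .
\]

Fix a block. When $\bar x$ and $\bar x'$ range over $I_1\times\dots\times I_p$, each $w_j^\alpha$ takes at most $B(k)$ values, all of them in $J_j$. So there is a set of at most $B(k)^q$ columns that distinguishes any two distinct rows of the block. The block thus has at most $2^{B(k)^r}$ distinct rows.

A row of the whole matrix is determined by its restrictions to the blocks that it meets. Therefore the number of distinct rows is bounded in terms of $k$. The number of distinct columns is at most exponential in the number of distinct rows. This proves the first inequality.

\smallskip
For the second, let $m=\rho_A(U)$. Expand the substructures induced by $U$ and by $A\setminus U$ with predicates naming the distinct rows and the distinct columns of each matrix. The new signature depends only on $m$. In the disjoint union of the two expansions, $A$ is defined by one of boundedly many quantifier-free interpretations.

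By the Feferman--Vaught theorem for disjoint unions, for $x\in U$ and $y\notin U$ the truth of $\eta(x,y)$ depends only on the types of $x$ and $y$ in the two expansions, up to the quantifier rank of $\eta$. The edges of $\eta(A)$ across the cut are therefore the union of $s$ complete bipartite graphs, with $s$ bounded in terms of $m$. If $\eta$ is biclique-free with constant $t$, then each of them has a side of size less than $t$. Hence $\mm_{\eta(A)}(U)\le st$.
\end{proof}

\section{Skeletons and Transductions}\label{sec:hier}

\subsection{First-order obstructions}

Together with Proposition~\ref{prop:known}, the next statement gives Theorem~\ref{thm:main}.

\begin{thm}\label{thm:grid}
For a class $\cC$ of ordered structures, the following are equivalent:
\begin{enumerate}
\item[(1)] $\cC$ has bounded width;
\item[(2)] $\cC$ does not FO-transduce subdivided walls;
\item[(3)] $\cC$ is monadically dependent and its skeletons have bounded tree-width.
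\end{enumerate}
The same holds with linear width, subdivided binary trees and path-width.
\end{thm}

\begin{proof}
Assume (1). Then $\cC$ is an MSO transduction of trees by Proposition~\ref{prop:known}. If (2) failed, trees would MSO-transduce all grids, contrary to Proposition~\ref{prop:strict}.

Assume (2). Then $\cC$ does not FO-transduce all graphs, so Theorem~\ref{thm:skeleton} applies. The skeletons form a weakly sparse class which is an FO transduction of $\cC$. By Theorem~\ref{thm:sparse} and (2), they have bounded tree-width.

Assume (3), with tree-width at most $k$. For $A\in\cC$, apply Proposition~\ref{prop:mm} to $\eta(A)$. This gives a decomposition of the domain of $A$ with $\mm_{\eta(A)}(U)\le k+1$ for all its cuts $U$. By Theorem~\ref{thm:skeleton}, the same decomposition has $\rho_A(U)\le F(k+1)$ for all its cuts. So (1) holds.

The linear version is proved by the same three steps, using the statements on paths, binary trees and path-width in the cited results.
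\end{proof}

This characterizes width also for structures that come without an order.

\begin{cor}\label{cor:unordered}
Let $\cC$ be any class of finite relational structures.
\begin{enumerate}
\item[a)] $\cC$ has unbounded width if and only if every ordered expansion of $\cC$ FO-transduces subdivided walls.
\item[b)] $\cC$ has unbounded linear width if and only if every ordered expansion of $\cC$ FO-transduces subdivided binary trees.
\end{enumerate}
For graphs, these are characterizations of clique-width and linear clique-width.
\end{cor}

\begin{proof}
Adding a relation cannot decrease $\rho_A$, so the `only if' parts follow from Theorem~\ref{thm:grid}.

Conversely, take a decomposition of $A$ of bounded width, and order $A$ by listing the leaves from left to right. Every cut is now an interval, and so the matrices of $<$ have at most two distinct rows and columns. The ordered expansion has bounded width, witnessed by the same decomposition, and Theorem~\ref{thm:grid} applies. The same holds for linear decompositions.
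\end{proof}

If a class FO-transduces one of its own ordered expansions, no added order is needed, and the two conjectures of~\cite{GPT22} hold for it as stated. This covers every class in which one of the relations is a partial order with antichains of bounded size: colour the chains of a Dilworth partition and concatenate them. It also covers every class in which one of the relations is a tree-order of bounded branching: give siblings distinct colours and order lexicographically. The remaining relations are arbitrary in both cases.

\subsection{On the MSO transduction hierarchy}

Two classes are \emph{MSO-equivalent} if each MSO-transduces the other. An order already defines a path, so the $\omega$ lowest levels found in~\cite{GHNOO19} do not occur among ordered structures. All the other levels are now determined, in every arity.

\begin{thm}\label{thm:hierarchy}
Every class of ordered structures of unbounded size is MSO-equivalent to exactly one of the classes of paths, trees and grids.
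\end{thm}

\begin{proof}
Such a class $\cC$ transduces all paths, by taking the successor relation of an initial segment. If $\cC$ has bounded linear width, it is equivalent to paths by Proposition~\ref{prop:known}.

If $\cC$ has bounded width and unbounded linear width, it is an MSO transduction of trees. It also MSO-transduces all trees, by Theorem~\ref{thm:grid} and Proposition~\ref{prop:strict}. If $\cC$ has unbounded width, the same two results show that it is equivalent to grids. The three classes are inequivalent by Proposition~\ref{prop:strict}.
\end{proof}

A class that MSO-transduces all grids has an undecidable MSO theory~\cite{See91,CE12}. This yields Seese's conjecture for finite ordered structures of any arity.

\begin{cor}
A class of finite ordered structures with a decidable MSO theory is an FO transduction of tree-orders.
\end{cor}

\section{Concluding notes}\label{sec:concl}

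The order plays two roles in Section~\ref{sec:skeleton}. It selects canonical witnesses, which turns relations into functions. It also turns every cut of small order in the skeleton into a union of a few intervals, which can be named by a few parameters. We know no substitute for either role in an unordered structure. This is why the problem of Blumensath and Courcelle~\cite{BC10} for arbitrary relational structures is not resolved here.

We close with two questions. First, the skeleton of a structure captures its cuts, but we do not recover the structure from it. Is every monadically dependent class of ordered structures FO-equivalent to a class of weakly sparse graphs equipped with a linear order? Second, in the theorem of Courcelle and Oum, a parity predicate does the work of an order. Does every graph class of unbounded clique-width transduce subdivided walls in FO logic with a parity quantifier?

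\end{document}
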